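\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\gos}{\mathfrak{s}}
\newcommand{\gov}{\mathfrak{v}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\di}{\,\mathrm{d}}

\begin{document}

\title[A short proof of global rigidity]{A short proof of global rigidity for higher rank abelian Anosov actions on infranilmanifolds}
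\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Rodriguez Hertz and Wang that a $C^\infty$ Anosov $\bZ^r$-action on an infranilmanifold is $C^\infty$ conjugate to its linearization whenever the latter has no rank-one factor.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Main result}
Let $M$ be a compact smooth manifold homeomorphic to an infranilmanifold $X$. Let $\alpha:\bfn\mapsto\alpha^\bfn$ be a $C^\infty$ action of $\bZ^r$ on $M$ in which some element $\alpha^{\bfn_0}$ is Anosov. The theorems of Franks \cite{F69}, Manning \cite{M74} and Walters \cite{W70} provide a homeomorphism $H:M\to X$ and an action $\rho$ on $X$ by affine automorphisms such that $\rho^{\bfn_0}$ is hyperbolic and
\[
H\circ\alpha^\bfn=\rho^\bfn\circ H,\qquad \bfn\in\bZ^r.
\]
One calls $\rho$ the {\bf linearization} of $\alpha$.

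Here a nilmanifold is a compact quotient $G/\Gamma$, with $G$ a simply connected nilpotent Lie group and $\Gamma$ a lattice. A homeomorphism $f$ of $G/\Gamma$ is an {\bf affine automorphism} if $f(gx)=f_0(g)f(x)$ for an automorphism $f_0$ of $G$, its {\bf linear part}. Infranilmanifolds and their affine automorphisms are the manifolds and maps finitely covered by these.

A {\bf rank-one factor} of an affine action on $G/\Gamma$ is a factor action on a nilmanifold of positive dimension, given by a surjective homomorphism from $G$, on which some finite-index subgroup of $\bZ^r$ acts through a cyclic group. An affine action on an infranilmanifold has no rank-one factor if a finite-index subgroup lifts to an action without one on a covering nilmanifold. This is how the hypothesis is used in \cite[\S5]{RHW14}.

We give a new proof of the following result.

\begin{theorem}[Rodriguez Hertz--Wang \cite{RHW14}]\label{Main}
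Let $r\geq2$ and let $\alpha$, $\rho$, $H$ be as above. If $\rho$ has no rank-one factor, then $H$ is a $C^\infty$ diffeomorphism.
\end{theorem}

Nothing is assumed about the smooth structure of $M$, so one also recovers:

\begin{corollary}[\cite{RHW14}]
An action as in Theorem \ref{Main} cannot exist on an exotic infranilmanifold.
\end{corollary}

\subsection{Background of the problem}
Theorem \ref{Main} is the infranilmanifold case of a conjecture of Katok and Spatzier, which grew out of local rigidity theorems such as \cite{KL91,KS97}. Rodriguez Hertz \cite{RH07} proved it for certain toral actions of large rank. Fisher, Kalinin and Spatzier \cite{FKS13} proved it when every Weyl chamber contains an Anosov element.

The only proof of the general case that we know of is the original one, recently surveyed in \cite{S25}. It produces Anosov elements in all chambers and then invokes \cite{FKS13}. To pass from one chamber to the next, it first shows that one coordinate of $H$ is smooth along stable leaves. This step uses a nonlinear cohomological equation, a smooth invariant measure, a regularity theorem for distributions, and the exponential mixing theorem of Gorodnik and Spatzier \cite{GS15}, which rests on \cite{GT12}. The coordinate is then shown to have no critical points, by Pesin theory and the estimates of Ledrappier and Young \cite{LY85}. Finally Ma\~n\'e's criterion \cite{M77} yields a new Anosov element. Exotic smooth structures require in addition the appendix to \cite{FKS13} by Davis.

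None of these results is used below. Beyond the existence of $H$, the only facts we take from dynamics are its H\"older continuity and the stable manifold theorem for $\alpha^{\bfn_0}$. The other tools are classical: the basic structure of nilmanifolds and of units in number fields, Sard's theorem, the implicit function theorem, interpolation of $C^\ell$ norms, and elliptic regularity.

Several ideas are borrowed. From \cite{RHW14} we take the plan of proving that a coordinate of $H$ is smooth along leaves and then passing to its level sets; for the stable subgroup, Propositions \ref{FSmooth} and \ref{NextRegular} are essentially the main steps of that paper. From \cite{FKS13} we take the principle that exponential mixing beats the slow growth of derivatives near a Weyl chamber wall. Recovering translations along leaves as limits of elements in a wall goes back to \cite{KS97}. Induction along a flag of foliations is familiar from \cite{G08}, and the final use of elliptic regularity from \cite{LMM86}. The new ingredient is the family of approximating maps in Proposition \ref{Approx}. It shows that the coordinate is smooth and also supplies it with a smooth right inverse, so critical points never have to be studied.

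\subsection{Organization of paper}
We work with $H^{-1}$. Suppose it sends the orbits of a subgroup $S$ of the stable group to smooth leaves. Let $\bfn$ tend to infinity along a wall, so that $\rho^\bfn$ contracts a normal subgroup $S'\subset S$ and is almost neutral on a complement $V$. After an exponentially small displacement, any local leaf is carried by $\alpha^\bfn$ next to any prescribed point $H^{-1}(z)$. The resulting smooth map has subexponential derivatives. Read in $X$, it is exponentially close to an algebraic map that collapses $S'$ and lands in the orbit $Vz$.

Section \ref{Prelim} fixes notation and states the transitivity property that provides the displacement. Section \ref{secRegular} bounds derivatives along leaves.

In Section \ref{secWall} we construct the maps just described and use them twice. Averaging them over $z$ shows that the $V$-coordinate is smooth on each leaf. Restricting them to one fixed transversal shows that $H^{-1}$ is smooth along all $V$-orbits. It follows that $S'$ has smooth leaves too.

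Section \ref{secConc} iterates this step and deduces Theorem \ref{Main}. The transitivity property concerns only the affine action, and is proved in Appendix \ref{secMixing}.

\section{Preliminaries}\label{Prelim}

\subsection{General settings}
Except in the last paragraph of Section \ref{secConc}, $X=G/\Gamma$ is a nilmanifold of dimension $N$ and $\rho$ has no rank-one factor. We also write $\rho^\bfn$ for the linear part, acting on $G$ or on its Lie algebra $\gog$. Thus $\rho^\bfn(gx)=\rho^\bfn(g)\rho^\bfn(x)$. Integrals over $X$ are taken against the Haar probability measure, which is invariant under $G$ and $\rho$. An element $Y\in\gog$ is regarded as the vector field $Yu(x)=\frac{d}{dt}\big|_{t=0}u(\exp(tY)x)$.

Give $G$ a right-invariant Riemannian metric and $X$ the quotient metric. Fix a ball $U\subset G$ about $e$, so small that $g\mapsto gx$ preserves distances on $U$ for every $x\in X$.

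Embed $M$ smoothly in some $\bR^D$ and put
\[
K=H^{-1}:X\to M\subset\bR^D,\qquad\text{so that}\quad \alpha^\bfn\circ K=K\circ\rho^\bfn .
\]
A topological conjugacy between Anosov diffeomorphisms is H\"older continuous \cite[Theorem 19.1.2]{KH95}. Hence both $H$ and $K$ are H\"older. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Lyapunov decomposition}
Group the joint generalized eigenspaces of the commuting automorphisms $\rho^\bfn$ according to the moduli of the eigenvalues. This gives an invariant splitting $\gog=\bigoplus_\chi\gog^\chi$, indexed by finitely many linear forms $\chi$ on $\bR^r$, the {\bf exponents}, with
\begin{equation}\label{Lyap}
\|\rho^\bfn|_{\gog^\chi}\|\leq C(1+|\bfn|)^Ne^{\chi(\bfn)},\qquad
[\gog^\chi,\gog^{\chi'}]\subset\gog^{\chi+\chi'}.
\end{equation}
No exponent vanishes at $\bfn_0$. The hyperplanes $\ker\chi$ are the {\bf walls}, and the components of the complement of their union are the {\bf Weyl chambers}. For $\bfa\in\bR^r$ let
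\[
\gog^-_\bfa=\bigoplus_{\chi(\bfa)<0}\gog^\chi .
\]
Put $\gog^s=\gog^-_{\bfn_0}$, $\gog^u=\gog^-_{-\bfn_0}$ and $G^s=\exp\gog^s$. Then $\gog=\gog^s\oplus\gog^u$. We say that a sequence $(\bfn_j)_{j\geq1}$ in $\bZ^r$ {\bf follows} $\bfa$ if $\bfn_j/j\to\bfa$.

\subsection{Rank assumption and quantitative transitivity}
The space $\gog/[\gog,\gog]$ is the Lie algebra of the torus $G/[G,G]\Gamma$. It therefore has an integral structure, which $\rho$ preserves. The rank assumption enters only through the next lemma; compare \cite{S99}.

\begin{lemma}\label{Rank}
If $\bfa\in\bR^r$ lies on at most one wall, then no non-zero rational linear form on $\gog/[\gog,\gog]$ vanishes on the image of $\gog^-_\bfa$.
\end{lemma}

\begin{proof}
The rational forms vanishing on this image make up a $\rho$-invariant $\bQ$-vector space. Suppose it is non-zero, and let $L$ be a minimal non-zero invariant subspace. The integral forms in $L$ are the characters of a torus factor $T$ of $(X,\rho)$. The exponents of $\rho$ on $T$ are non-negative at $\bfa$. Counted with multiplicity they sum to zero, because the determinants are $\pm1$. So they all vanish at $\bfa$, and hence are proportional to one another.

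As $L$ is irreducible, the commuting maps induced on it by the $\rho^\bfn$ generate a number field, in which they are units. By the previous paragraph, the logarithmic embedding sends these units into a line. On units this embedding has finite kernel and discrete image. So the linear parts of $\rho$ on $T$ form a virtually cyclic group. Moreover, the hyperbolic map $\rho^{\bfn_0}$ has a finite non-empty set of fixed points in $T$, which the action permutes. Hence a finite-index subgroup of $\bZ^r$ fixes a point of $T$ and has a cyclic group of linear parts. This makes $T$ a rank-one factor, a contradiction.
\end{proof}

In Appendix \ref{secMixing} we deduce:

\begin{proposition}\label{Transitive}
Let $\bfa$ lie on at most one wall and let $(\bfn_j)$ follow $\bfa$. There is $c>0$ such that for all large $j$ and all $x,z\in X$, some $y\in X$ satisfies
\[
\dist(y,x)<e^{-cj},\qquad \dist(\rho^{\bfn_j}y,z)<e^{-cj}.
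\]
\end{proposition}

\subsection{Tame approximation}
We shall consider maps from Euclidean balls to Euclidean spaces that depend on parameters such as $x,z\in X$. The radii of the balls, all implied constants, and the meaning of ``large $j$'' are always required to be independent of the parameters.

\begin{definition}
A family of $C^\infty$ maps $u$ is {\bf uniformly smooth} if $\|u\|_{C^\ell}$ is bounded for each $\ell$. A sequence of families $u_j$, defined for large $j$, is {\bf tame} if $\|u_j\|_{C^\ell}=O(e^{\eta j})$ for each $\ell$ and each $\eta>0$. For points or maps, we write $u_j\approx u_j'$ if their uniform distance is $O(e^{-cj})$ for some $c>0$.
\end{definition}

By the chain rule, compositions of tame sequences are tame. The relation $\approx$ is preserved by uniformly H\"older maps, and by linear maps whose norms grow subexponentially in $j$. We use the standard interpolation inequality on a ball (see \cite[Appendix A]{H76}):
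\begin{equation}\label{Interp}
\|u\|_{C^\ell}\leq C_\ell\,\|u\|_{C^0}^{1/2}\,\|u\|_{C^{2\ell}}^{1/2}.
\end{equation}

\begin{lemma}\label{TameLimit}
If $u_j$ is tame and $u_j\approx u$, then $u$ is uniformly smooth.
\end{lemma}

\begin{proof}
By \eqref{Interp}, $\|u_{j+1}-u_j\|_{C^\ell}=O(e^{(\eta-c)j/2})$ for every $\eta>0$. This is summable when $\eta<c$.
\end{proof}

\section{Growth of derivatives along smooth leaves}\label{secRegular}

\subsection{Regular subgroups}
Let $S=\exp\gos$, where $\gos\subset\gog^s$ is a subalgebra that is a sum of spaces $\gog^\chi$. We call these $\chi$ the exponents of $S$. The local leaves of $S$ in $M$ are the sets
\[
W_x=K\big((S\cap U)x\big),\qquad x\in X.
\]
It is convenient to express their smoothness by means of retractions.

\begin{definition}\label{Regular}
$S$ is {\bf regular} if there are balls $B_x\subset\bR^D$ of a common radius, centered at $K(x)$, and a uniformly smooth family of maps $P_x:B_x\to\bR^D$ such that $P_x(B_x)\subset W_x$ and $P_x$ is the identity on $W_x\cap B_x$.
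\end{definition}

For regular $S$, define $\sigma_x:B_x\to S\cap U$ by $P_x(p)=K(\sigma_x(p)x)$. The maps $\sigma_x$ are uniformly H\"older, since the maps $H\circ P_x$ are. Moreover
\begin{equation}\label{SigmaEq}
\sigma_x(K(sx))=s\qquad\text{if } s\in S\cap U\text{ and }K(sx)\in B_x .
\end{equation}

\begin{lemma}\label{StableRegular}
$G^s$ is regular.
\end{lemma}

\begin{proof}
The local stable manifolds of $\rho^{\bfn_0}$ are pieces of $G^s$-orbits, and $H$ and $K$ are uniformly continuous. So in a ball of uniform radius about $K(x)$, the set $W_x$ coincides with the local stable manifold of $\alpha^{\bfn_0}$. By the stable manifold theorem \cite{HPS77}, these manifolds are $C^\infty$ discs tangent to the stable bundle $E^s$, and they vary continuously in the $C^\infty$ topology. Hence, in a smaller ball of uniform radius, $W_x$ is the graph of a uniformly smooth map from its affine tangent space at $K(x)$ to the orthogonal complement in $\bR^D$. Let $P_x$ be the projection to this graph along that complement.
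\end{proof}

\subsection{Subexponential bounds}
The H\"older conjugacy shows that certain elements shrink local leaves exponentially. Interpolation turns this into a bound on derivatives. The estimate \eqref{Compose} below is a standard one; compare \cite[Lemma 3.6]{FKS13}.

\begin{lemma}\label{Iterates}
Let $S$ be regular, and suppose all its exponents are negative at $\bfm\in\bZ^r$. After $\bfm$ is replaced by a suitable positive multiple, the sequence $g_{j,x}=\alpha^{j\bfm}\circ P_x$ is tame.
\end{lemma}

\begin{proof}
Write $x_j=\rho^{j\bfm}x$. By \eqref{Lyap} and the H\"older continuity of $K$,
\begin{equation}\label{Shrink}
\|g_{j,x}-K(x_j)\|_{C^0}=O(e^{-cj}).
\end{equation}
Passing to a multiple of $\bfm$, we may assume that $\alpha^\bfm(W_x)\subset W_{x_1}\cap B_{x_1}$ for all $x$. Since the $P_x$ are retractions, this gives
\[
g_{i+j,x}=g_{i,x_j}\circ g_{j,x},\qquad i,j\geq1 .
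\]
Hence $A=\limsup_j\big(\sup_x\|Dg_{j,x}\|_{C^0}\big)^{1/j}$ is finite. We claim that for every $\Lambda>\max(A,1)$ and every $\ell\geq1$,
\begin{equation}\label{Compose}
\|D^\ell g_{j,x}\|_{C^0}=O(\Lambda^{\ell j}).
\end{equation}
For $\ell=1$ this holds by the definition of $A$. For $\ell\geq2$, the chain rule and induction on $\ell$ give
\[
D^\ell g_{j+1,x}=(Dg_{1,x_j}\circ g_{j,x})\,D^\ell g_{j,x}+O(\Lambda^{\ell j}).
\]
When this recursion is iterated, the products of consecutive first derivatives that appear are values of $Dg_{j-i,x_i}$. Therefore
\[
\|D^\ell g_{j,x}\|_{C^0}\leq C\sum_{i=1}^j\Lambda^{j-i}\Lambda^{\ell i}=O(\Lambda^{\ell j}),
\]
as claimed.

Now apply \eqref{Interp} with $\ell=1$ to $g_{j,x}-K(x_j)$. By \eqref{Shrink} and \eqref{Compose} we get $A\leq e^{-c/2}\Lambda$, where $c$ does not depend on $\Lambda$. Thus $A\leq e^{-c/2}\max(A,1)$, which forces $A<1$. So \eqref{Compose} holds for every $\Lambda>1$.
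\end{proof}

\begin{corollary}\label{WallTame}
Let $S$ be regular, and suppose all its exponents are non-positive at $\bfa\in\bR^r$. If $(\bfn_j)$ follows $\bfa$, then $\alpha^{\bfn_j}\circ P_x$ is tame.
\end{corollary}

\begin{proof}
Composition with a fixed diffeomorphism is a bounded operator on $C^\ell(M,\bR^D)$. Applying this to generators of the action gives $\|\alpha^\bfn\|_{C^\ell}\leq C_\ell^{1+|\bfn|}$ for some $C_\ell>1$.

Let $\eta>0$. The exponents of $S$ are negative at $\bfa+t\bfn_0$ for $t>0$, hence at some $\bfb\in\bQ^r$ with $|\bfb-\bfa|<\eta$. Choose a positive integer $q$ such that $\bfm=q\bfb$ is integral and satisfies the conclusion of Lemma \ref{Iterates}. For large $j$ we have $\bfn_j=\lfloor j/q\rfloor\bfm+\bfn_j'$ with $|\bfn'_j|\leq2\eta j$. By the chain rule,
\[
\|\alpha^{\bfn_j}\circ P_x\|_{C^\ell}\leq C\,C_\ell^{2\eta j}\big(1+\|g_{\lfloor j/q\rfloor,x}\|_{C^\ell}\big)^\ell .
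\]
The last factor grows subexponentially, and $\eta$ is arbitrary.
\end{proof}

\section{Construction of new regular subgroups}\label{secWall}

Throughout this section $S$ is regular, and $\bfa\in\bR^r$ lies on exactly one wall. We assume that all exponents of $S$ are non-positive at $\bfa$, and that at least one vanishes there. Write
\[
\gos=\gos'\oplus\gov,
\]
where $\gos'$ collects the exponents with $\chi(\bfa)<0$ and $\gov$ those with $\chi(\bfa)=0$. By \eqref{Lyap}, $\gos'$ is an ideal of $\gos$ and $\gov$ is a subalgebra. So $S$ is the semidirect product of $S'=\exp\gos'$ and $V=\exp\gov$. Let $\pi:S\to V$ be the projection, a homomorphism with kernel $S'$. The {\bf $V$-coordinate} is the map
\[
F_x=\log\circ\,\pi\circ\sigma_x:B_x\to\gov .
\]
It is uniformly bounded. By \eqref{SigmaEq}, for all $w'\in\gos'$ and $w\in\gov$ below a uniform size,
\begin{equation}\label{FK}
F_x\big(K(\exp(w'+w)x)\big)=w .
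\end{equation}
Fix smaller concentric balls $B'_x\subset B_x$, of a common radius, such that $P_x(B'_x)$ lies in the ball concentric with $B_x$ of half the radius.

\subsection{The approximating maps}
Let $(\bfn_j)$ follow $\bfa$. By \eqref{Lyap}, the norm of $\rho^{\bfn_j}|_{\gos'}$ decays exponentially, while the norms of $\rho^{\bfn_j}|_\gos$ and $\rho^{-\bfn_j}|_\gov$ grow at most subexponentially.

\begin{proposition}\label{Approx}
For every sequence $(\bfn_j)$ following $\bfa$, there is a tame sequence of maps $\Psi_{j,x,z}:B'_x\to M$, with parameters $x,z\in X$, such that
\[
\Psi_{j,x,z}(p)\approx K\big(\exp(\rho^{\bfn_j}F_x(p))\,z\big).
\]
For fixed $j$ and $x$, the assignment $z\mapsto\Psi_{j,x,z}$ is constant on the pieces of a finite Borel partition of $X$.
\end{proposition}

\begin{proof}
Choose $y=y(j,x,z)$ by Proposition \ref{Transitive}, so that $y\approx x$ and $\rho^{\bfn_j}y\approx z$. The inequalities there are open conditions on $z$. By compactness we may therefore take $y$ constant on the pieces of a finite Borel partition. For large $j$ we have $P_x(B'_x)\subset B_y$, and we set
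\[
\Psi_{j,x,z}=\alpha^{\bfn_j}\circ P_y\circ P_x .
\]
This is tame by Corollary \ref{WallTame}.

Given $p\in B'_x$, put $s=\sigma_x(p)$ and $\tilde s=\sigma_y(K(sx))$. Then
\begin{equation}\label{PsiEq}
\Psi_{j,x,z}(p)=\alpha^{\bfn_j}K(\tilde sy)=K\big(\rho^{\bfn_j}(\tilde s)\,\rho^{\bfn_j}y\big).
\end{equation}
As $s$ is bounded, $K(sy)\approx K(sx)$. In particular $K(sy)\in B_y$ for large $j$, and $\tilde s\approx\sigma_y(K(sy))=s$ by \eqref{SigmaEq}. Factor
\[
\rho^{\bfn_j}(\tilde s)=\rho^{\bfn_j}(\tilde ss^{-1})\cdot\rho^{\bfn_j}\big(s\pi(s)^{-1}\big)\cdot v_j,
\qquad v_j=\exp(\rho^{\bfn_j}F_x(p)).
\]
The first factor is $\approx e$, because $\tilde ss^{-1}\in S$ and $\tilde ss^{-1}\approx e$. So is the second, because $s\pi(s)^{-1}$ stays in a bounded subset of $S'$.

Next write $\rho^{\bfn_j}y=\exp(Y_j)z$ with $Y_j\approx0$. Since $G$ is nilpotent, $\Ad v_j$ is a polynomial in $\log v_j$, and so its norm grows subexponentially. Hence
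\[
\rho^{\bfn_j}(\tilde s)\,\rho^{\bfn_j}y\approx v_j\exp(Y_j)z=\exp\big((\Ad v_j)Y_j\big)v_jz\approx v_jz .
\]
The proposition follows from \eqref{PsiEq}, as $K$ is H\"older.
\end{proof}

We shall use two sequences that follow $\bfa$, one on each side of the wall. Choose integer vectors
\[
\bfn_j^\pm=j\bfa\pm\sqrt j\,\bfn_0+O(1).
\]
Every exponent $\chi$ of $V$ satisfies $\chi(\pm\bfn_j^\pm)=\sqrt j\,\chi(\bfn_0)+O(1)$ with $\chi(\bfn_0)<0$. This dominates the polynomial factor in \eqref{Lyap}, which accounts for Jordan blocks, and so
\begin{equation}\label{Sides}
\|\rho^{\bfn_j^+}|_\gov\|\to0,\qquad\|\rho^{-\bfn_j^-}|_\gov\|\to0 .
\end{equation}

\subsection{Smoothness of the coordinate}
To extract $F_x$ from Proposition \ref{Approx} we must remove the map $K$, which is not yet known to be smooth. This is done by averaging over $z$.

\begin{lemma}\label{Kernel}
There is a compactly supported $C^\infty$ map $\Theta:\bR^D\times X\to\gov$ such that
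\[
f(w)=\int_X\Theta\big(K(\exp(w)z),z\big)\di z
\]
defines a $C^\infty$ map $f:\gov\to\gov$ with $Df(0)$ invertible.
\end{lemma}

\begin{proof}
The map $(z,w)\mapsto(z,\exp(-w)z)$ embeds the product of $X$ with a small closed ball of $\gov$ into $X\times X$. So there is a smooth $\Theta_0:X\times X\to\gov$ with $\Theta_0(z,\exp(-w)z)=w$ for small $w$. The endomorphism
\[
R(z',z)=D_w\big|_{w=0}\,\Theta_0(z',\exp(-w)z)
\]
of $\gov$ is continuous in $(z',z)$ and equals $\Id$ when $z'=z$.

Take finitely many non-negative $\beta_i\in C_c^\infty(\bR^D)$ with sum $1$ on $M$, each supported in a small ball about a point $K(z_i)$. If the balls are small enough, then $\|R(z_i,z)-\Id\|\leq\frac12$ whenever $\beta_i(K(z))\neq0$. Put $\Theta(p,z)=\sum_i\beta_i(p)\Theta_0(z_i,z)$. By invariance of the Haar measure,
\[
f(w)=\sum_i\int_X\beta_i(K(z))\,\Theta_0(z_i,\exp(-w)z)\di z .
\]
This is smooth in $w$, and $\|Df(0)-\Id\|\leq\frac12$.
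\end{proof}

\begin{proposition}\label{FSmooth}
The maps $F_x$ are uniformly smooth on $B'_x$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{Approx} to $(\bfn_j^+)$, and set
\[
u_{j,x}(p)=\int_X\Theta\big(\Psi_{j,x,z}(p),z\big)\di z .
\]
This sequence is tame, and $u_{j,x}\approx f\circ\rho^{\bfn_j^+}\circ F_x$. By \eqref{Sides}, $\rho^{\bfn_j^+}\circ F_x\to0$ uniformly. So for large $j$, both sides take values in a fixed closed ball about $f(0)$ on which the local inverse $f^{-1}$ is smooth. Therefore
\[
\rho^{-\bfn_j^+}\circ f^{-1}\circ u_{j,x}\approx F_x .
\]
The left-hand side is tame, and Lemma \ref{TameLimit} applies.
\end{proof}

\subsection{Smoothness of the inverse conjugacy along $V$}
One regular point of one of the maps $F_x$ now suffices to control all $V$-orbits.

\begin{proposition}\label{KSmooth}
The maps $w\mapsto K(\exp(w)z)$, $z\in X$, are uniformly smooth on the unit ball of $\gov$.
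\end{proposition}

\begin{proof}
Fix one point $x$. By \eqref{FK}, $F_x(B'_x)$ has non-empty interior. By Proposition \ref{FSmooth} and Sard's theorem, $\exp\circ F_x:B'_x\to V$ is a submersion at some point, and so has a smooth local section. Thus there are $v_0\in V$ and a smooth map $\tau$, from a closed ball about $0$ in $\gov$ to $B'_x$, such that
\[
\exp F_x(\tau(w))=\exp(w)v_0 .
\]
Apply Proposition \ref{Approx} to $(\bfn_j^-)$, with target point $z_j=\rho^{\bfn_j^-}(v_0)^{-1}z$. By \eqref{Sides}, $\rho^{-\bfn_j^-}$ maps the unit ball of $\gov$ into the domain of $\tau$ for large $j$. On that ball,
\[
\Psi_{j,x,z_j}\big(\tau(\rho^{-\bfn_j^-}w)\big)\approx K\big(\exp(w)\rho^{\bfn_j^-}(v_0)z_j\big)=K(\exp(w)z).
\]
The left-hand side is tame as a function of $w$, and Lemma \ref{TameLimit} applies.
\end{proof}

\subsection{Passing to level sets}

\begin{proposition}\label{NextRegular}
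$S'$ is regular.
\end{proposition}

\begin{proof}
By Propositions \ref{FSmooth} and \ref{KSmooth}, the maps
\[
Q_x(p,w)=p+K(\exp(w)x)-K(x)
\]
and $F_x\circ Q_x$ are uniformly smooth on a ball of uniform radius about $(K(x),0)$ in $\bR^D\times\gov$. By \eqref{FK}, $F_x(Q_x(K(x),w))=w$. We apply the implicit function theorem, whose constants are uniform because of the uniform $C^2$ bound. For $p$ in a ball $B''_x$ of uniform radius about $K(x)$, the equation $F_x(Q_x(p,w))=0$ has a unique small solution $w=w_x(p)$. Implicit differentiation shows that the $w_x$ are uniformly smooth. Put
\[
P'_x(p)=P_x\big(Q_x(p,w_x(p))\big),\qquad p\in B''_x .
\]
These maps are uniformly smooth. They take values in $W'_x=K((S'\cap U)x)$, because $F_x$ vanishes exactly where $\sigma_x$ takes values in $S'$. If $p\in W'_x\cap B''_x$, then $F_x(p)=0$ by \eqref{SigmaEq}. Hence $w_x(p)=0$ and $P'_x(p)=P_x(p)=p$.
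\end{proof}

\section{Conclusion of the proof}\label{secConc}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose first that $X$ is a nilmanifold.

\smallskip
\noindent{\bf A flag of regular subgroups.} The vector $\bfn_0$ and the intersection of two distinct walls span a hyperplane. Choose $\bfb$ in the Weyl chamber of $-\bfn_0$, outside these finitely many hyperplanes. Then each point $\bfa(t)=(1-t)\bfn_0+t\bfb$, $0\leq t\leq1$, lies on at most one wall. Along this segment each exponent of $G^s$ changes sign exactly once, from negative to positive. Let $t_1<\dots<t_k$ be the times at which such changes occur, and put
\[
\gos_i=\bigoplus_{\chi(\bfn_0)<0,\ \chi(\bfa(t_i))\leq0}\gog^\chi\quad(1\leq i\leq k),\qquad\gos_{k+1}=0 .
\]
These are subalgebras by \eqref{Lyap}, and $\gos_1=\gog^s$. For $\gos=\gos_i$ and $\bfa=\bfa(t_i)$, the splitting of Section \ref{secWall} has the form $\gos_i=\gos_{i+1}\oplus\gov_i$. By Lemma \ref{StableRegular}, Proposition \ref{NextRegular} and induction, every $\exp\gos_i$ is regular. Hence Propositions \ref{FSmooth} and \ref{KSmooth} hold for each summand of $\gog^s=\gov_1\oplus\dots\oplus\gov_k$. Replacing $\bfn_0$ by $-\bfn_0$ gives the same for $\gog^u$.

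\smallskip
\noindent{\bf Smoothness of $K$.} Choose a basis $Y_1,\dots,Y_N$ of $\gog$ in which each vector lies in one of these summands. By Proposition \ref{KSmooth}, all the derivatives $Y_i^\ell K$ exist and are bounded. They are also the derivatives of $K$ in the sense of distributions, as one sees by differentiating $\int K(\exp(tY_i)x)\psi(x)\di x$ in $t$ for smooth $\psi$. The operator $\sum_iY_i^{2\ell}$ on $X$ is elliptic of order $2\ell$, and it sends $K$ into $L^2$. By elliptic regularity, $K$ lies in the $L^2$ Sobolev space of order $2\ell$. This holds for all $\ell$, so $K$ is $C^\infty$.

\smallskip
\noindent{\bf Invertibility of $DK$.} Identify $T_xX$ with $\gog$. Differentiating \eqref{FK} at the origin shows that a vector of $\gos_i$ killed by $D_xK$ has zero $\gov_i$-component, and so lies in $\gos_{i+1}$. Hence $D_xK$ is injective on $\gog^s$, and likewise on $\gog^u$. Since $K$ respects stable and unstable manifolds, $D_xK$ maps these two spaces into the complementary bundles $E^s$ and $E^u$ of $\alpha^{\bfn_0}$. So $D_xK$ is invertible for every $x$, and the homeomorphism $K$ is a $C^\infty$ diffeomorphism.

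\smallskip
\noindent{\bf Infranilmanifolds.} In general, a finite-index subgroup $\Sigma\cong\bZ^r$ lifts to an affine action without rank-one factor on a nilmanifold $\tilde X$ covering $X$.\footnote{A lift always exists. Take a nilmanifold cover defined by a characteristic finite-index subgroup of $\pi_1(X)$, and lift generators of the action. Their commutators lie in the finite deck group, so suitable powers of the lifts commute.} Pull this cover back by $H$ to a smooth finite cover $\tilde M\to M$. The lifted homeomorphism $\tilde H:\tilde M\to\tilde X$ conjugates the affine action to a lift of $\alpha|_\Sigma$. That lift is smooth, and it has an Anosov element because $\Sigma$ contains a positive multiple of $\bfn_0$. So $\tilde H$ is a diffeomorphism by the case already treated, and therefore so is $H$.
\end{proof}

\appendix
\section{A mixing estimate on nilmanifolds}\label{secMixing}

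Proposition \ref{Transitive} is a weak form of exponential mixing, and we claim no novelty for it. Much stronger estimates are proved in \cite{GS15} and, by harmonic analysis along the lower central series, in \cite{W25}. We include a direct proof of what we need. It combines Liouville's inequality, used as in \cite{K71}, with the commutator argument behind the Lebesgue spectrum of nilflows \cite{AGH63}.

\begin{lemma}\label{AlmostInvariant}
Let $\bfa$ lie on at most one wall. There are $\ell$ and $C$ with the following property. If $0<\eta\leq1$, and $h\in C^\infty(X)$ satisfies $|h|\leq1$ and $|Yh|\leq\eta|Y|$ for all $Y\in\gog^-_\bfa$, then for every $\psi\in C^\infty(X)$,
\[
\Big|\int h\psi-\int h\int\psi\Big|\leq C\eta^{1/8}\|\psi\|_{C^\ell}.
\]
\end{lemma}

\begin{proof}
{\bf Fourier expansion.} Let $\gog_1=\gog$, $\gog_{k+1}=[\gog,\gog_k]$ and $G_k=\exp\gog_k$. By Mal'cev's theory \cite{M51}, $X_k=G/G_{k+1}\Gamma$ is a principal bundle over $X_{k-1}$, whose structure group is a torus $T_k$ with Lie algebra $\gog_k/\gog_{k+1}$. The brackets between these quotients are rational. Here $X_0$ is a point, and $X_k=X$ for large $k$.

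Let $\psi_k$ be the average of $\psi$ over the fibers of $X\to X_k$. Expand $\psi_k$ in a Fourier series under $T_k$; its zero mode is $\psi_{k-1}$. Both operations commute with the action of $G$. Integrating by parts on $T_k$, we obtain
\begin{equation}\label{Fourier}
\psi-\int\psi=\sum_k\sum_{\xi\neq0}\psi_{k,\xi},\qquad
\|\psi_{k,\xi}\|_{C^1}\leq C_\ell|\xi|^{1-\ell}\|\psi\|_{C^\ell},
\end{equation}
where $\xi$ runs over the integral linear forms on $\gog_k/\gog_{k+1}$. Fix one term $u=\psi_{k,\xi}$. It satisfies $Zu=2\pi i\,\xi(Z)u$ for $Z\in\gog_k$. In particular it is killed by $\gog_{k+1}$.

\smallskip
\noindent{\bf Choice of a direction.} The image of $\gog^-_\bfa$ in $\gog/\gog_2$ is a sum of joint generalized eigenspaces of integer matrices, so it has a basis with algebraic coordinates. Lift such a basis to a finite set $\mathcal Y\subset\gog^-_\bfa$. For $k\geq2$, also lift a rational basis of $\gog_{k-1}/\gog_k$ to a finite set $\mathcal Y'\subset\gog_{k-1}$. These sets do not depend on $\xi$.

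If $k=1$, Lemma \ref{Rank} gives $Y\in\mathcal Y$ with $\xi(Y)\neq0$, and we put $Z=Y$. If $k\geq2$, then for some $Y'\in\mathcal Y'$ the rational form $\xi([\,\cdot\,,Y'])$ on $\gog/\gog_2$ is non-zero. By Lemma \ref{Rank} it is non-zero at some $Y\in\mathcal Y$, and we put $Z=[Y,Y']$.

In both cases $\xi(Z)$ is a non-zero combination of finitely many fixed algebraic numbers, with integer coefficients of size $O(|\xi|)$. Its conjugates are $O(|\xi|)$, and its norm is a non-zero rational number with bounded denominator. Hence, for a fixed $A$,
\begin{equation}\label{Liouville}
|\xi(Z)|\geq c|\xi|^{-A}.
\end{equation}

\smallskip
\noindent{\bf Averaging along the flow.} Put $u_t(x)=u(\exp(tY)x)$ and $u^T=\frac1T\int_0^Tu_t\di t$. We claim that for $T\geq1$,
\begin{equation}\label{Average}
\|u^T\|_{L^2}\leq C|\xi|^AT^{-1/4}\|u\|_{C^1}.
\end{equation}
For $k=1$ this follows from \eqref{Liouville}, since $u_t=e^{2\pi it\xi(Z)}u$. For $k\geq2$ we have $\Ad(\exp tY)Y'\equiv Y'+tZ$ modulo $\gog_{k+1}$, and so
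\[
Y'(u_t)=(Y'u)_t+2\pi it\,\xi(Z)u_t .
\]
Take the $L^2$ inner product with $u$. As $Y'$ is skew-adjoint, we get $|t\,\xi(Z)\langle u_t,u\rangle|\leq C\|u\|_{C^1}^2$. Together with \eqref{Liouville} and the trivial bound $|\langle u_t,u\rangle|\leq\|u\|_{C^0}^2$, this gives
\[
|\langle u_t,u\rangle|\leq C|\xi|^A|t|^{-1/2}\|u\|_{C^1}^2 .
\]
Now \eqref{Average} follows from $\|u^T\|_{L^2}^2=T^{-2}\int_0^T\!\int_0^T\langle u_{t-t'},u\rangle\di t\di t'$.

On the other hand, the hypothesis on $h$ gives
\[
\Big|\int h(u_t-u)\Big|=\Big|\int(h_{-t}-h)u\Big|\leq C\eta|t|\,\|u\|_{C^0}.
\]
Taking $T=\eta^{-1/2}$, we conclude that
\[
\Big|\int hu\Big|\leq C\eta T\|u\|_{C^0}+\|u^T\|_{L^2}\leq C|\xi|^A\eta^{1/8}\|u\|_{C^1}.
\]
By \eqref{Fourier}, these bounds can be summed over $k$ and $\xi$ once $\ell>A+N+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Transitive}]
By \eqref{Lyap} there is $\lambda>0$ with $\|\rho^{\bfn_j}|_{\gog^-_\bfa}\|=O(e^{-\lambda j})$. Let $\epsilon=e^{-cj}$, where $c\in(0,\lambda)$ is to be chosen. Take smooth functions $\psi,\phi:X\to[0,1]$, supported in the open $\epsilon$-balls about $x$ and $z$ respectively, with integrals at least $C^{-1}\epsilon^N$ and with $\|\psi\|_{C^\ell}\leq C\epsilon^{-\ell}$ and $\|\phi\|_{C^1}\leq C\epsilon^{-1}$.

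For large $j$, Lemma \ref{AlmostInvariant} applies to $h=\phi\circ\rho^{\bfn_j}$ with $\eta=C\epsilon^{-1}e^{-\lambda j}$. It gives
\[
\int(\phi\circ\rho^{\bfn_j})\,\psi\geq C^{-1}\epsilon^{2N}-C\epsilon^{-\ell-1}e^{-\lambda j/8}.
\]
If $(2N+\ell+1)c<\lambda/8$, the right-hand side is positive for all large $j$, independently of $x$ and $z$. Any point $y$ at which the integrand is positive has the required properties.
\end{proof}

\end{document}
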